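\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\im}{im}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}

\begin{document}

\title{The Hodge--Laplace spectrum of Ramanujan complexes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golubev and Parzanchevski found the Hodge--Laplace spectrum of Ramanujan triangle complexes. We treat Ramanujan complexes of type $\widetilde A_d$ for every $d\ge2$, and forms of every degree. Up to an error $O(d^2/q)$, where $q$ is the size of the residue field, the nontrivial spectrum on $k$-forms lies in $k+1$ strips, centered at the integers $m=d-k,\dots,d$ and of half-width $\frac{2\sin(\pi m/d)}{\sin(\pi/d)}q^{-1/2}$. These widths are sharp. We also count the eigenvalues in each strip, and give versions for arbitrary quotients of the building and for the unweighted Laplacian.
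\end{abstract}
\maketitle

\section{Introduction}

A regular graph is Ramanujan when its nontrivial eigenvalues lie in the spectrum of the tree which covers it. This condition is useful because the spectrum of the tree is known, and is narrow. Ramanujan complexes \cite{CSZ,Li,LSV} are defined in the same way, with the tree replaced by the Bruhat--Tits building $\B$ of $PGL_{d+1}(F)$, where $F$ is a local field with residue field of size $q$. The original definitions concern operators on vertices, but First \cite{Fir} showed that the complexes of \cite{LSV} satisfy the same condition for the Hodge Laplacians in all degrees. To use this, one has to know the spectrum of these Laplacians on $\B$.

On vertices, the answer comes from Macdonald's spherical functions \cite{Mac}. For $d=2$, Golubev and Parzanchevski \cite{GP} found it in all degrees (see also \cite{PS} for the walk on triangles). They showed that the upper Laplacian on edges has two strips: one of half-width $2\sqrt q$ around $q+1$, and one of bounded width near $2(q+1)$. Their method is to diagonalize the Laplacian on each unitary Iwahori-spherical representation. The matrices involved grow factorially with $d$, and we know of no determination of the strips for $d\ge3$.

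In this paper we determine the strips for all $d$, to leading order in their widths. For $d\ge 3$ cells of the same dimension may have different degrees, and we use Garland's inner product, in which each cell is weighted by the number of $d$-cells containing it. For $d=2$ this only multiplies the upper Laplacians of \cite{GP} by constants. For $0\le m\le d$ put
\[
\rho_m=\frac{2\sin(\pi m/d)}{\sin(\pi/d)},\qquad
\fS_m=\Bigl[m-\frac{\rho_m}{\sqrt q},\ m+\frac{\rho_m}{\sqrt q}\Bigr].
\]
Our main result is the following. A finer form of it is Theorem~\ref{thm:tight}.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $d\ge2$, all $q$ and all $0\le k\le d$, the spectrum of the Hodge Laplacian $\Delta_k$ on $\B$ is at Hausdorff distance at most $Cd^2/q$ from
\[
\fS_{d-k}\cup\fS_{d-k+1}\cup\dots\cup\fS_d .
\]
In particular, the nontrivial spectrum of $\Delta_k$ on every Ramanujan complex of type $\widetilde A_d$ lies within $Cd^2/q$ of this union.
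\end{thm}

For $d=2$ one has $\rho_1=2$ and $\rho_2=0$, which accounts for the wide strip and the narrow strip of \cite{GP}. To prove the theorem we reduce it to finding the norm of one graph. Its vertices are the affine permutations with $m$ descents, and its edges are the Knuth moves which preserve the number of descents. We show that each component of this graph is modeled on the exclusion process on a cycle. Although an affine permutation has $d+1$ positions, the cycle has at most $d$ sites, and this is the source of the $d$ in $\rho_m$.

Section~\ref{sec:quot} deals with arbitrary finite quotients of $\B$, Ramanujan or not. It is enough to consider the $(d+1)$-partite ones, since every quotient has such a cover. Let $S=\Z/(d+1)\Z$ be the set of vertex types. For $J\subsetneq S$ let $f_J$ be the number of cells of $X$ whose vertices have the types in $S\setminus J$, let $f_S=1$, and for $D\subsetneq S$ put
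$h_D(X)=\sum_{D\subseteq J\subseteq S}(-1)^{|J\setminus D|}f_J$.

\begin{thm}\label{thm:any}
Let $X$ be a finite partite quotient of $\B$, with $q\ge q_0(d)$, and let $0\le k<d$. For $d-k\le m\le d$, exactly $\binom{m-1}{d-k-1}\sum_{|D|=m}h_D(X)$ nontrivial eigenvalues of the upper Laplacian $\Delta_k^+$ lie within
\[
\frac{2\sin(\pi m/(d+1))}{\sin(\pi/(d+1))}\,q^{-1/2}+O_d(q^{-1})
\]
of $m$. All other nontrivial eigenvalues are zero.
\end{thm}

Thus the Ramanujan property improves $d+1$ to $d$ in this bound. The same analysis locates the spectrum of the unweighted upper Laplacian $L_k^+$.

\begin{thm}\label{thm:unweighted}
Let $X$, $q$ and $k$ be as in Theorem~\ref{thm:any}. For each $D\subsetneq S$ with $|D|\ge d-k$, take the link of a cell with vertex types $S\setminus D$, and list $h_D(X)$ times the nonzero trivial eigenvalues of its unweighted upper Laplacian in degree $|D|+k-d-1$ (degree $-1$ being the augmentation). This list has the same length as the list of nonzero nontrivial eigenvalues of $L_k^+$ on $X$. When both are sorted, corresponding entries have ratio $1+O_d(q^{-1/2})$.
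\end{thm}

For $d=2$ the centers on edges are $q+1$ and $2(q+1)$. For $d=3$ they are $2(q+1)$, $q^2+3q+3$, $2(q^2+q+1)$ and $3(q^2+q+1)$.

Clustering of eigenvalues is in itself a familiar phenomenon. Kaufman and Oppenheim \cite{KO}, and Dikstein, Dinur, Filmus and Harsha \cite{DDFH}, establish it for the unsigned walks on two-sided local spectral expanders. For spherical buildings of type $A$ it was conjectured by Papikian \cite{Pap}, and proved by Lew \cite{Lew} on vertices, with first-order terms, and by Vollrath \cite{Vol} in general. The decomposition behind the centers in Theorems~\ref{thm:any} and~\ref{thm:unweighted} goes back to Dymara and Januszkiewicz \cite{DJ}. The main new point here is the sharp width of each strip. Our reduction to an exclusion process was suggested by the analogous description of the strongly anisotropic (``folded'') XXZ chain \cite{ZF,Poz}, but uses no result from there.

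Two limitations should be noted. Unlike \cite{GP}, we do not obtain the exact endpoints of the strips for a fixed $q$. Also, for the unweighted Laplacian in degrees $0<k<d-1$ we do not obtain sharp widths.

\section{Complexes and buildings}

Throughout, $d\ge2$, $n=d+1$, $S=\Z/n\Z$ and $\eps=q^{-1/2}$. Constants in $O(\cdot)$ are absolute, those in $O_d(\cdot)$ depend only on $d$, and for operators both refer to the norm. Background on buildings and on affine permutations can be found in \cite{AB} and \cite[\S8.3]{BB}.

\subsection{Simplicial Hodge theory}
The $d$-cells of a pure $d$-dimensional complex are called chambers. A $k$-form is a skew-symmetric function on oriented $k$-cells, and $\|f\|^2=\sum_\sigma\mu(\sigma)|f(\sigma)|^2$, where $\mu(\sigma)$ is the number of chambers containing $\sigma$. With $\delta$ the coboundary map, put $\Delta^+=\delta^*\delta$ and $\Delta=\delta^*\delta+\delta\delta^*$. A subscript indicates the degree. The nonzero spectrum of $\Delta_k^+$ is contained in both $\Spec\Delta_k$ and $\Spec\Delta_{k+1}$. Taking $\mu\equiv1$ instead gives $L_k^+$.

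\subsection{Bruhat--Tits buildings}
The vertices of $\B$ have types in $S$, and every chamber has one vertex of each type. The \emph{cotype} of a cell is the set $J\subsetneq S$ of types missing from it. Let $P_J$ be the orthogonal projection of $\ell^2(\text{chambers})$ onto the functions which depend only on the face of cotype $J$, and write $P_i=P_{\{i\}}$.

For $D\subseteq S$ let $\Lambda_D$ be the exterior algebra of $\C^D$, with orthonormal basis $\{e_J\}_{J\subseteq D}$. Let $\iota_i$ be the adjoint of $e_i\wedge$, and put $\iota=\sum_i\iota_i$ and $\theta_D=\sum_{i\in D}e_i$. On $\Lambda_D$ we have $\iota^*=\theta_D\wedge$ and $\iota\iota^*+\iota^*\iota=|D|$. Orienting the cells suitably according to their types, the space of all forms becomes, isometrically,
\begin{equation}\label{eq:forms}
\bigoplus_{J\subsetneq S}P_J\,\ell^2(\text{chambers})\otimes e_J,\qquad\text{with }\delta=1\otimes\iota .
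\end{equation}
The $k$-forms correspond to $|J|=d-k$.

The Weyl group $W$ consists of the bijections $w:\Z\to\Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Its generators are $s_i$, $i\in S$, and $ws_i$ is obtained from $w$ by exchanging the entries in positions $j,j+1$ for all $j\equiv i$. The descent set of $w$ is
\[
D(w)=\{i\in S: \ell(ws_i)<\ell(w)\}=\{i\in S:w(i)>w(i+1)\}\subsetneq S,
\]
and we call $|D(w)|$ the \emph{level} of $w$. For $J\subsetneq S$ let $W_J=\langle s_i:i\in J\rangle$. An element $w$ is the longest in $wW_J$ if and only if $J\subseteq D(w)$, and then $\ell(wu)=\ell(w)-\ell(u)$ for $u\in W_J$. A cell of cotype $J$ lies in $W_J(q)=\sum_{u\in W_J}q^{\ell(u)}$ chambers.

\subsection{Trivial spectrum}
A finite quotient of $\B$ means $X=\Gamma\backslash\B$, for a torsion-free cocompact lattice $\Gamma\le PGL_n(F)$. It is \emph{partite} if $\Gamma$ preserves types, and then \eqref{eq:forms} holds for $X$ too. A form is \emph{trivial} if its lift to $\B$ is constant on the cells of each type, and likewise for forms on links. The trivial and nontrivial spectra are those on the trivial forms and on their orthogonal complement. By \eqref{eq:forms}, the trivial eigenvalues of $\Delta_k^+$ belong to $\{0,d+1\}$.

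\subsection{Ramanujan complexes}
\begin{defn}
A finite quotient $X$ is \emph{Ramanujan} if, for all $k$, the nontrivial spectra of $\Delta_k$ and $\Delta_k^+$ on $X$ are contained in their $L^2$-spectra on $\B$.
\end{defn}

This holds whenever all infinite-dimensional Iwahori-spherical constituents of $L^2(\Gamma\backslash PGL_n(F))$ are tempered, and in particular for the complexes of \cite{LSV}; see \cite{Fir}.

\begin{thm}\label{thm:tight}
Let $0\le k<d$, and let $\Sigma_k$ be the nonzero spectrum of $\Delta_k^+$ on $\B$. It contains the nonzero nontrivial spectrum of $\Delta_k^+$ on every Ramanujan quotient.
\begin{enumerate}
\item If $q\ge Cd^2$, then $\Sigma_k$ is at Hausdorff distance at most $Cd^2/q$ from $\bigcup_{m=d-k}^d\fS_m$.
\item If $d\ge3$ and $q\ge q_0(d)$, then the top strip $\Sigma_k\cap[d-\frac14,d+\frac14]$ is at Hausdorff distance $O_d(q^{-3/2})$ from
\[
\{d\}\ \text{ if }k=0,\qquad \{d,\,d+\tfrac2q\}\ \text{ if }0<k<d-1,\qquad\{d+\tfrac2q\}\ \text{ if }k=d-1 .
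\]
Moreover, it lies within $O_d(q^{-d/2})$ of a set of at most $\binom dk$ points.
\end{enumerate}
\end{thm}

We add three remarks.
\begin{enumerate}
\item The strips cannot be improved for infinite families. A finitely supported approximate eigenform on $\B$ descends to every quotient of large injectivity radius. So the spectra of a sequence of Ramanujan complexes with injectivity radius tending to infinity, as in \cite{LM}, accumulate at every point of $\Sigma_k$.
\item Since $\max_m\rho_m$ has order $d$, the strips $\fS_m$ are disjoint only when $q$ is at least of order $d^2$. Up to a constant, part (1) covers this whole range.
\item For $d=2$ and $k=1$, Theorem~\ref{thm:any} gives $|X^0|-3$ eigenvalues near $2$ and $|X^0|(q^2+q-1)+3$ near $1$. These agree with the counts of \cite{GP}.
\end{enumerate}

For comparison, Garland's method \cite{Gar} bounds the nonzero spectrum of $\Delta_k^+$ from below by $d-k-o(1)$ as $q\to\infty$. By Theorem~\ref{thm:tight}, the bottom of $\Sigma_k$ is
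\[
d-k-\frac{2\sin(\pi k/d)}{\sin(\pi/d)}\,q^{-1/2}+O(d^2/q).
\]

\section{Computation of the Laplace spectrum}

\subsection{Boundary maps on Iwahori-fixed forms}
The group $SL_n(F)$ preserves types and is transitive on chambers. Let $I$ be the stabilizer of a chamber. A spectral projection of $\Delta$ or $\Delta^+$ commutes with the group. If it kills the $I$-fixed forms, then it kills the forms supported on a face of this chamber, and so it is zero. It is therefore enough to study the $I$-fixed forms. These make up the weighted complex of Dymara \cite{Dym}, which we now write in an orthonormal basis.

Let $\mathcal E$ be the Hilbert space $\bigoplus_{w\in W}\Lambda_{D(w)}$, and write $(w,\omega)$ for an element of the summand of $w$. For $i\in J\subsetneq S$ let $U_{J,i}$ be the set of shortest representatives of $W_J/W_{J\setminus i}$, and put $Z_{J,i}=\sum_{u\in U_{J,i}}\eps^{2\ell(u)}$.

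\begin{prop}\label{prop:delta}
The space of $I$-fixed forms is isometric to $\mathcal E$, with $k$-forms in exterior degree $d-k$, and
\begin{equation}\label{eq:delta}
\delta(w,e_J)=\sum_{i\in J}Z_{J,i}^{-1/2}\sum_{u\in U_{J,i}}\eps^{\ell(u)}\,(wu,\iota_ie_J).
\end{equation}
\end{prop}
\begin{proof}
The $I$-orbits of chambers are indexed by $W$, and the orbit of $w$ has $q^{\ell(w)}$ elements. An $I$-fixed function lies in the image of $P_J$ if and only if it is constant on the cosets $wW_J$. For $J\subseteq D(w)$, the indicator of $wW_J$ has squared norm $q^{\ell(w)}W_J(\eps^2)$. We let $(w,e_J)$ be the normalized indicator tensored with $e_J$. The coset $wW_J$ is the disjoint union of the cosets $wuW_{J\setminus i}$, $u\in U_{J,i}$, whose longest elements are the $wu$. Since $W_J(\eps^2)=Z_{J,i}W_{J\setminus i}(\eps^2)$, the formula follows from \eqref{eq:forms}.
\end{proof}

Define
\[
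\delta_0(w,\omega)=(w,\iota\omega),\qquad
\delta_1(w,\omega)=\sum_{i\in D(w)}(ws_i,\iota_i\omega),\qquad
N(w,\omega)=|D(w)|\,(w,\omega).
\]
If $i\in D(w)$, then $D(ws_i)=(D(w)\setminus i)\cup E$ for a set $E\subseteq\{i-1,i+1\}$ disjoint from $D(w)$. Let $T_{w,i}:\Lambda_{D(w)}\to\Lambda_{D(ws_i)}$ be the algebra homomorphism which sends $e_i$ to $\theta_E$ and fixes the other $e_j$. Let $M$ be the self-adjoint operator on $\mathcal E$ whose nonzero blocks are the $T_{w,i}$ and their adjoints. As $\|T_{w,i}\|\le\sqrt2$, we have $\|M\|\le\sqrt2\,n$.

\begin{prop}\label{prop:expand}
One has $\delta=\delta_0+O(d\eps)$ and $\Delta=N+\eps M+O(d^2\eps^2)$.
\end{prop}
\begin{proof}
The sum $Z_{J,i}$ is a Gaussian binomial coefficient in $\eps^2$. So $U_{J,i}$ has one element of length one, namely $s_i$, and its elements of length $r$ are no more numerous than the partitions of $r$. Hence $Z_{J,i}=1+\eps^2+O(\eps^4)$, uniformly for $q\ge2$. Let $\delta^{(i)},\delta_0^{(i)},\delta_1^{(i)}$ be the terms with a fixed $i$ in $\delta,\delta_0,\delta_1$. Distinct basis vectors have disjointly supported images under $\delta^{(i)}$, so $\delta^{(i)}=\delta_0^{(i)}+\eps\delta_1^{(i)}+O(\eps^2)$, where the first two operators have norm at most one. Write $\{\,,\}$ for the anticommutator. Summing over $i$, and over pairs $i,j$, gives the first claim and
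\[
\Delta=\{\delta_0,\delta_0^*\}+\eps\bigl(\{\delta_1,\delta_0^*\}+\{\delta_1^*,\delta_0\}\bigr)+O(d^2\eps^2).
\]
The first term is $N$. For $i\in D(w)$, the block of $\{\delta_1,\delta_0^*\}$ from $w$ to $ws_i$ is
\[
\iota_i\circ(\theta_{D(w)}\wedge)+\theta_{D(ws_i)}\wedge\iota_i=1-e_i\wedge\iota_i+\theta_E\wedge\iota_i=T_{w,i}.\qedhere
\]
\end{proof}

Let $\G_m$ be the graph on the elements of level $m$, in which $w$ is joined to $ws_i$ whenever both have level $m$. Along its edges $|E|=1$, so $T_{w,i}$ merely renames one basis vector and is unitary. Hence the compression $M_m$ of $M$ to level $m$ satisfies
\begin{equation}\label{eq:Mm}
\|M_m\|\le\|\G_m\|,
\end{equation}
where $\|\G_m\|$ is the norm of the adjacency operator.

\subsection{Analysis of the graph $\G_m$}
The aim of this subsection is the following bound.

\begin{prop}\label{prop:graph}
For $0\le m\le d$ one has $\|\G_m\|\le\rho_m$.
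\end{prop}

We first recall the standard eigenfunctions of the exclusion process. For $a,b\ge1$ and $L=a+b$, let
\[
\mathcal X_{a,b}=\{x\in\Z^a:x_1<\dots<x_a<x_1+L\},
\]
with the nearest-neighbor graph structure of $\Z^a$. A point $x$ describes a periodic word with a letter $\sD$ in the positions $x_t+L\Z$ and a letter $\sA$ elsewhere. Its neighbors correspond to the \emph{corners} $\sD\sA$ and $\sA\sD$ in one period, and are obtained by exchanging the two letters of that corner in all periods. Put
\[
\psi_\vartheta(x)=e^{\sqrt{-1}\,\vartheta\sum_t x_t}\prod_{s<t}\sin\frac{\pi(x_t-x_s)}L,\qquad
\rho(a,b)=\sum_{s=1}^a2\cos\frac{\pi(2s-a-1)}{L}=\frac{2\sin(\pi a/L)}{\sin(\pi/L)} .
\]
By the Vandermonde identity, $\psi_\vartheta$ is proportional to $\det(e^{\sqrt{-1}\,\vartheta_sx_t})_{s,t}$, where $\vartheta_s=\vartheta+\pi(2s-a-1)/L$. It vanishes at the points outside $\mathcal X_{a,b}$ which are adjacent to it. So it is an eigenfunction on $\mathcal X_{a,b}$, with eigenvalue $\sum_s2\cos\vartheta_s=\rho(a,b)\cos\vartheta$. The function $\psi_0$ is positive, and depends only on the periodic word up to a shift. The first formula for $\rho(a,b)$ shows that it increases with $b$, and the second that it is symmetric in $a$ and $b$. Note that $\rho_m=\rho(m,d-m)$ for $0<m<d$.

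We shall attach such a word to each non-isolated vertex of $\G_m$. It is convenient to make one exchange at a time, so let $w=(w_i)_{i\in\Z}$ be any sequence of distinct real numbers. The \emph{bond} $i$ is the pair $(w_i,w_{i+1})$. It is an ascent or a descent, and \emph{firing} it means exchanging its two entries. A \emph{turn} is a position at which $w$ has a local extremum. We say that the bond $i$ \emph{owns} position $i$ if $w_{i-1}$ lies between $w_i$ and $w_{i+1}$, and that it owns position $i+1$ if $w_{i+2}$ lies between them. Owned positions are turns, and each turn has exactly one owner.

A bond is \emph{active} if it owns exactly one position, called its \emph{pivot} $p(i)$. It is a \emph{valley} or a \emph{peak} according as its pivot is a local minimum or maximum. Firing an active bond is a Knuth move (cf.\ \cite{CLP}). The bond stays active with the same pivot, the two bonds meeting at the pivot change direction, and all other bonds keep their direction. For $w\in W$, the element $ws_i$ has the same level as $w$ if and only if the bond $i$ is active.

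An inactive bond owns either no turn or two adjacent turns. Therefore \emph{the active bonds are alternately valleys and peaks}. We assume from now on that there are infinitely many of them in both directions. All these notions are symmetric under reversing the sequence, and under $w\mapsto-w$, which exchanges valleys and peaks.

Say that the bonds $i$ and $i+2$ \emph{interlace} if exactly one of $w_i,w_{i+1}$ lies between $w_{i+2}$ and $w_{i+3}$. This relation is symmetric in the two bonds. Call consecutive active bonds $i<j$ \emph{tight} if $j=i+1$, or if $j=i+2$ and they interlace.

\begin{lem}\label{lem:fire}
Let $i<j$ be consecutive active bonds, and fire $i$. If $i,j$ are tight, then $j$ becomes inactive. Otherwise one new bond $i'$ with $i<i'<j$ becomes active. The other active bonds to the right of $i$, and their pivots, are unchanged.
\end{lem}
\begin{proof}
The bonds beyond $i+2$ are unaffected. The bond $i+2$ changes its status if and only if it interlaces with $i$. If the bond $i+1$ is active, then exactly one of $w_i,w_{i+3}$ lies between $w_{i+1}$ and $w_{i+2}$, and this excludes interlacing.

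So in the interlacing case, $i+1$ is inactive both before and after the firing, and $i+2$ changes its status. In the other case $i+2$ keeps its status and its pivot. Since $i$ changes from a valley to a peak or conversely, alternation then forces $i+1$ to change its status. In either case the bond which changes is $j$ if $i,j$ are tight, and is a previously inactive bond preceding $j$ if they are not.
\end{proof}

For consecutive active bonds $i<j$, define recursively
\[
\gap_w(i,j)=\begin{cases}1&\text{if $i,j$ are tight},\\ 1+\gap_{w'}(i',j)&\text{otherwise},\end{cases}
\]
where $w'$ is obtained by firing $i$. By induction, $\gap_w(i,j)$ depends only on $w_i,\dots,w_{j+1}$. The \emph{reduced word} $\phi(w)$, defined up to a shift, is obtained by writing $\gap_w(i,j)$ letters for each consecutive pair $i<j$, in order. The letters are $\sA$ if $i$ is a valley, and $\sD$ if $i$ is a peak. The corners of $\phi(w)$ correspond to the active bonds of $w$.

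\begin{lem}\label{lem:word}
Firing an active bond exchanges the two letters at the corresponding corner of $\phi(w)$, and makes no other change.
\end{lem}
\begin{proof}
We first show that the gap can also be computed from the right. Suppose that $i,j$ are not tight. Let $w^i,w^j,w^{ij}$ be the results of firing $i$, $j$, and both; the two firings commute. Let $i'$ and $j'$ be the new active bonds between $i$ and $j$ in $w^i$ and $w^j$. We claim that
\begin{equation}\label{eq:right}
\gap_w(i,j)=1+\gap_{w^j}(i,j'),
\end{equation}
and use induction on $j-i$. If $i',j$ are tight in $w^i$, then $w^{ij}$ has no active bond between $i$ and $j$. Hence $i,j'$ are tight in $w^j$, and both sides equal $2$. Otherwise $w^{ij}$ has two active bonds between $i$ and $j$. Applying Lemma~\ref{lem:fire} and its mirror image to $w^j$ and $w^i$ shows that they are $i'<j'$. Then the definition and the induction hypothesis give
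\[
\gap_{w^j}(i,j')=1+\gap_{w^{ij}}(i',j')=\gap_{w^i}(i',j)=\gap_w(i,j)-1 .
\]

Now let $i<j<l$ be consecutive active bonds, and fire $i$ to get $w'$. If $i,j$ are tight, then $\gap_{w'}(i,l)=1+\gap_w(j,l)$, because firing $i$ again restores $w$. If they are not, then $\gap_{w'}(i,i')=1$ for the same reason, and $\gap_{w'}(i',j)=\gap_w(i,j)-1$. Every bond to the right of $i$ which is active in both $w$ and $w'$ is at least $i+2$, so the gaps between such bonds do not change. By \eqref{eq:right}, the mirror statements hold to the left of $i$. These are exactly the changes in the run lengths of a word when the two letters at a corner are exchanged.
\end{proof}

Let $w\in W$ have an active bond $i$. Then $\phi(w)$ is periodic. Let $a(w)$ and $b(w)$ be the numbers of $\sD$'s and $\sA$'s between the corners of $i$ and $i+n$.

\begin{lem}\label{lem:count}
If $w$ has level $m$, then $1\le a(w)\le m$ and $1\le b(w)\le d-m$.
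\end{lem}
\begin{proof}
Both numbers are positive by alternation. Observe first that
\begin{equation}\label{eq:obs}
w_{j+1}\ge w_l\quad\text{if a peak $j$ is followed by a valley $l$ with no ascent between their pivots,}
\end{equation}
since $p(j)\le j+1\le l\le p(l)$.

Now take any sequence in which a valley $i$ is followed by a peak $j$, and let $\alpha$ be the number of ascents between their pivots. We claim that
\begin{equation}\label{eq:claim}
\gap(i,j)\le\alpha,\qquad\text{and equality implies }w_i>w_{j+1}.
\end{equation}
Suppose that $i,j$ are tight. The first and the last bond between the pivots are ascents. So $\alpha\ge1$, and equality forces the pivots to be adjacent, say $p$ and $p+1$. If $i=p-1$, then $w_i>w_{p+1}\ge w_{j+1}$. If $i=p$, then $j=p+1$ owns $p+1$, and so $w_i=w_p>w_{p+2}=w_{j+1}$.

If $i,j$ are not tight, fire $i$. In $w'$ the peak $i$ is followed by the valley $i'$ and the peak $j$, and there are $\alpha-1$ ascents between $p(i)$ and $p(j)$. The inequality follows by induction. In the case of equality, none of these ascents lies between $p(i)$ and $p(i')$, and equality holds for $i',j$. Then \eqref{eq:obs} and induction give $w_i=w'_{i+1}\ge w'_{i'}>w'_{j+1}=w_{j+1}$. This proves \eqref{eq:claim}.

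Summing over a period gives $b(w)\le n-m$, and applying \eqref{eq:claim} to $-w$ gives $a(w)\le m$. Suppose that $b(w)=n-m$. Then equality always holds in \eqref{eq:claim}, and no ascent lies between a peak and the next valley. By \eqref{eq:claim} and \eqref{eq:obs}, $w_i>w_l$ for all consecutive valleys $i<l$. Hence $w_i>w_{i+n}=w_i+n$, which is absurd. So $b(w)\le n-m-1=d-m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
By Lemma~\ref{lem:count}, the graphs $\G_0$ and $\G_d$ have no edges. In general, the neighbors of $w$ in $\G_m$ correspond to its active bonds modulo $n$, that is, to the corners in a period of $\phi(w)$. Passing to $ws_i$ fires all the bonds in $i+n\Z$. As $n\ge3$, firing one of them leaves the others active. Fire them one at a time in a large window. Since gaps are determined locally, Lemma~\ref{lem:word} shows that $\phi(ws_i)$ is obtained from $\phi(w)$ by exchanging the letters at the corner of $i$ in all periods.

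Consequently $a$ and $b$ are constant on each component with an edge, and $w\mapsto\psi_0(\phi(w))$ is a positive eigenfunction on that component, with eigenvalue $\rho(a,b)$. By the Schur test, the component has norm at most $\rho(a,b)$. By Lemma~\ref{lem:count} and monotonicity, $\rho(a,b)\le\rho(m,d-m)$.
\end{proof}

\subsection{The strips}
We next show that the bound is attained in every degree.

\begin{prop}\label{prop:attain}
Let $d-k\le m\le d$ and $t\in[-\rho_m,\rho_m]$. There are unit $k$-forms $y$ of level $m$ with $\|(M_m-t)y\|$ arbitrarily small. If $k<d$, they can be taken in $\im\delta_0^*$.
\end{prop}
\begin{proof}
If $m=0$ or $m=d$, then $M_m=0$ and $t=0$. So let $0<m<d$. Given integers $x_1<\dots<x_m<x_1+n$, define $w_x\in W$ as follows. Place the value $m+1-s+jn$ in position $x_s+jn$, for $1\le s\le m$ and $j\in\Z$, and call these entries \emph{small}. Place the other values in the other positions in increasing order, shifted so that $\sum_{i=1}^n(w_x(i)-i)=0$. Changing one $x_s$ by $\pm1$ exchanges a small entry with an adjacent entry which is not small.

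When $x_1$ is large, each small entry is less than all the entries within distance $2$ which are not small. Then $D(w_x)=\{x_1-1,\dots,x_m-1\}$ if $x_m<x_1+d$, while $w_x$ has level $m-1$ if $x_m=x_1+d$. In the first case, a bond with two small entries or with no small entry owns no turn. Hence, for large $x_1$, the map $x\mapsto w_x$ identifies the neighbors of $x$ in $\mathcal X_{m,d-m}$ with all the neighbors of $w_x$ in $\G_m$.

Let $r=d-k\le m$. Put $\omega_x=\theta_{D(w_x)}\wedge e_{x_1-1}\wedge\dots\wedge e_{x_{r-1}-1}$ if $r\ge1$, and $\omega_x=1$ if $r=0$. These forms are nonzero, and the blocks of $M_m$ carry $\omega_x$ to $\omega_{x'}$ for adjacent $x,x'$. Choose $\vartheta$ with $\rho_m\cos\vartheta=t$, and consider $\sum\psi_\vartheta(x)(w_x,\omega_x)$, summed over the $x\in\mathcal X_{m,d-m}$ with $R\le x_1\le2R$. Its squared norm has order $R$, while its image under $M_m-t$ stays bounded. Normalize it and let $R\to\infty$.
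\end{proof}

\begin{lem}\label{lem:pert}
Let $N$ and $B$ be self-adjoint, with $\Spec N\subseteq\Z$ and $\|B\|\le\beta\le\frac1{10}$. Let $B_m$ be the compression of $B$ to $\ker(N-m)$.
\begin{enumerate}
\item Each point of $\Spec(N+B)$ is within $2\beta^2$ of $m+\Spec B_m$, for some $m\in\Spec N$.
\item If $y\in\ker(N-m)$ is a unit vector and $|t|\le\beta$, then there is $y'$ with $\|y'-y\|\le\beta$ and $\|(N+B-m-t)y'\|\le\|(B_m-t)y\|+2\beta^2$.
\end{enumerate}
\end{lem}
\begin{proof}
A point $\lambda\in\Spec(N+B)$ is within $\beta$ of some $m\in\Spec N$. The compression of $N+B-\lambda$ to $\ker(N-m)^\perp$ has an inverse of norm at most $2$. The Schur complement is therefore not invertible, and differs from $m+B_m-\lambda$ by at most $2\beta^2$. For (2), take $y'=y-(N-m)^{-1}(B-B_m)y$.
\end{proof}

\begin{lem}\label{lem:coexact}
Let $k<d$ and $q\ge Cd^2$. Let $y\in\im\delta_0^*$ be a unit $k$-form of level $m$, and let $y'$ be a $k$-form with $\|y'-y\|\le\frac14$. Then $\operatorname{dist}(\lambda,\Sigma_k)\le2\|(\Delta-\lambda)y'\|$ for every real $\lambda$.
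\end{lem}
\begin{proof}
For large $C$, Proposition~\ref{prop:expand} shows that $\Delta_k$ is invertible and $\|\delta-\delta_0\|\le\frac14$. The projection $\Pi$ onto the closure of $\im\delta^*$ commutes with $\Delta_k$, and the spectrum of $\Delta_k$ on its image is $\Sigma_k$. We have $y=\delta_0^*(\delta_0y/m)$ with $\|\delta_0y/m\|\le1$. So $\|y'-\Pi y'\|\le\frac12$, and thus $\|\Pi y'\|\ge\frac12$. Use $\Pi y'$ as an approximate eigenform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:tight}(1)]
On $k$-forms, $\Spec N=\{d-k,\dots,d\}$. Put $B=\Delta-N$, so that $\|B\|=O(d\eps+d^2\eps^2)$. If $d\eps$ is bounded below by a constant, then $\|B\|$ and $\rho_m\eps$ are both $O(d^2/q)$, and Theorem~\ref{thm:main} is immediate.

Otherwise Lemma~\ref{lem:pert} applies with $\beta=O(d\eps)$, and $B_m=\eps M_m+O(d^2\eps^2)$. By part (1) of that lemma, \eqref{eq:Mm} and Proposition~\ref{prop:graph}, the set $\Spec\Delta_k$ lies within $O(d^2/q)$ of the strips, and hence so does $\Sigma_k$. By part (2) and Proposition~\ref{prop:attain}, each point of the strips lies within $O(d^2/q)$ of $\Spec\Delta_k$. For $k<d$, Lemma~\ref{lem:coexact} gives the same for $\Sigma_k$.
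\end{proof}

\subsection{The top strip}
The elements of level $d$ are far apart, and their neighborhoods all look alike.

\begin{lem}\label{lem:top}
Let $D(w)=S\setminus\{z\}$ and $\ell(u)\le d-1$. Then $D(wu)$ depends only on $z$ and $u$, and $wu$ has level $d$ only if $u=1$.
\end{lem}
\begin{proof}
Let $r(i)\in\{1,\dots,n\}$ be the residue of $i-z$. The permutation $w$ decreases on $\{z+1,\dots,z+n\}$, and $w(i+n)>w(i)$. It follows that for $0<|i-j|\le d$, one has $w(i)>w(j)$ if and only if $r(i)<r(j)$.

A reduced word for $u$ omits at least two generators. These cut $\Z$ into intervals preserved by $u$, and two adjacent intervals have at most $n$ elements together. So $|u(i)-u(i+1)|\le d$, and $D(wu)=\{i:r(u(i))<r(u(i+1))\}$. If this set has $d$ elements, then $u$ acts on $S$ as a rotation. As it preserves a proper interval of $S$, the rotation is trivial. As $u$ moves every point by less than $n$, we get $u=1$.
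\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(2)]
Split the $k$-forms in $\mathcal E$ into those of level $d$ and the rest, indicated by the subscripts $1$ and $2$. For $|\lambda-d|\le\frac14$ and small $\eps$, one has $\lambda\in\Spec\Delta_k$ if and only if $F(\lambda)-\lambda$ is not invertible, where
\[
F(\lambda)=\Delta_{11}+\Delta_{12}(\lambda-\Delta_{22})^{-1}\Delta_{21}.
\]
Expand $F(\lambda)$ as a power series in $\eps$, using \eqref{eq:delta} and the Neumann series. A term of order $j$ is a sum over paths in $W$ of total length at most $j$. The weight of a path depends only on its steps and on the descent sets along it. By Lemma~\ref{lem:top}, the terms of order less than $d$ are block diagonal in $w$, and the block at $w$ depends only on $z$. The blocks for different $z$ are unitarily equivalent, by rotating $S$.

Thus, up to $O_d(\eps^d)$, the operator $F(\lambda)$ is a direct sum of copies of one Hermitian matrix $f(\lambda)$ of size $\binom dk$. Moreover, $f(\lambda)-d$ and $f'(\lambda)$ are $O_d(\eps^2)$. The ordered eigenvalues of $f(\lambda)$ are therefore $\frac12$-Lipschitz in $\lambda$, and each has a unique fixed point. Every $\lambda\in\Spec\Delta_k$ with $|\lambda-d|\le\frac14$ is within $O_d(\eps^d)$ of one of these points. This proves the last assertion.

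For $d\ge3$ and $\lambda=d+O_d(\eps^2)$ we have $f(\lambda)=d+\eps^2f_2+O_d(\eps^3)$, and we now compute $f_2$ at $w$. By Lemma~\ref{lem:top}, all the $ws_i$ have level less than $d$. This forces $D(ws_i)=D(w)\setminus i$ for $i\ne z$, and $D(ws_z)=R\cup\{z\}$ with $R=S\setminus\{z,z\pm1\}$. All these neighbors have level $d-1$, so $f_2$ is the block at $w$ of the $\eps^2$-term of $\Delta$, plus that of $M^2$.

Let $r=d-k$, let $e_\pm=e_{z+1}\pm e_{z-1}$, and let $\Pi_R$ and $\Pi_+$ be the projections onto $\Lambda_R$ and $e_+\wedge\Lambda_R$. The contributions to $f_2$ are as follows.
\begin{itemize}
\item The factors $Z_{J,i}^{-1/2}=1-\eps^2/2+O(\eps^4)$ give $-d$.
\item The operators $\delta_1^*\delta_1$ and $\delta_1\delta_1^*$ give $r$ and $\Pi_R$.
\item The neighbors $ws_i$ with $i\ne z$ give $\sum_{i\ne z}(1-e_i\wedge\iota_i)=d-r$.
\item The neighbor $ws_z$ gives $T_{ws_z,z}T_{ws_z,z}^*=\Pi_R+2\Pi_+$.
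\end{itemize}
Hence $f_2=2(\Pi_R+\Pi_+)$, which is twice the projection onto the exterior algebra of $e_-^\perp$. So the top strip of $\Delta_k$ is within $O_d(\eps^3)$ of $\{d,d+2/q\}$. For $k=0$ only the first point occurs, and for $k=d$ only the second. Since $\Sigma_k\subseteq\Spec\Delta_k\cap\Spec\Delta_{k+1}$, we obtain one half of the Hausdorff estimate.

For the other half, note that $\theta_{D(w)}\perp e_-$. So $f_2$ has an eigenvector $\omega$ divisible by $\theta_{D(w)}$ with eigenvalue $c=2$ if $k\ge1$, and one with eigenvalue $c=0$ if $k\le d-2$. Put $\lambda=d+c\eps^2$, $y=(w,\omega)/\|\omega\|$ and $y'=y+(\lambda-\Delta_{22})^{-1}\Delta_{21}y$. Then $(\Delta-\lambda)y'=(F(\lambda)-\lambda)y=O_d(\eps^3)$, and Lemma~\ref{lem:coexact} applies.
\end{proof}

\section{Arbitrary quotients}\label{sec:quot}

Let $X$ be a finite partite quotient, with $q\ge q_0(d)$. Let $V$ be the space of functions on its chambers which sum to zero. We regard the $P_J$ as operators on $V$, and put $P_S=0$. The nontrivial forms are then $\bigoplus_JP_JV\otimes e_J$, and $\dim P_JV=f_J-1$.

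\subsection{Centers and multiplicities}
For $i\ne j$ put $Y_{ij}=P_iP_j-P_{\{i,j\}}$. The link of a cell of cotype $\{i,j\}$ is the incidence graph of a projective plane if $i-j=\pm1$, and is complete bipartite otherwise. Hence
\begin{equation}\label{eq:rank2}
Y_{ij}Y_{ij}^*=\frac{q}{(q+1)^2}\bigl(P_i-P_{\{i,j\}}\bigr)\ \text{ if }i-j=\pm1,\qquad Y_{ij}=0\ \text{ otherwise}.
\end{equation}
In particular $\|Y_{ij}\|\le\eps$. The next lemma is a quantitative form of the decomposition in \cite{DJ}, and uses the same idea of iterating projections.

\begin{lem}\label{lem:commute}
There are commuting orthogonal projections $Q_i$ on $V$ such that $Q_J=\prod_{i\in J}Q_i$ satisfies $P_J=Q_J+O_d(\eps)$ for all $J\subseteq S$.
\end{lem}
\begin{proof}
The $P_i$ commute up to $2\eps$. Construct the $Q_i$ in turn: compress $P_i$ to the joint eigenspaces of the previous $Q_j$, and take the spectral projection of the result for the eigenvalues above $\frac12$. Each step changes $P_i$ by $O_d(\eps)$. It remains to show that $P_J=T+O_d(\eps)$, where $T=\prod_{i\in J}P_i$ in some order.

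Let $\nu(x)=\max_{i\in J}\|x-P_ix\|$, and let $i\ne j$ be in $J$. Since $Y_{ij}P_{\{i,j\}}=0$,
\[
\|x-P_{\{i,j\}}x\|\le\|x-P_iP_jx\|+\|Y_{ij}x\|\le2\nu(x)+\eps\|x-P_{\{i,j\}}x\| .
\]
For $\eps\le\frac12$ this gives $\|Y_{ij}x\|\le4\eps\nu(x)$. Now $(1-P_i)P_j=P_j(1-P_i)+Y_{ji}-Y_{ij}$. So applying $P_j$ makes the $j$-th term in $\nu$ vanish, and increases the others by at most $8\eps\nu(x)$. Hence $\nu(Tx)\le O_d(\eps)\nu(x)$. Also $\|x-Tx\|\le n\nu(x)$. Therefore $T^lx$ converges, as $l\to\infty$, to a vector within $O_d(\eps)\|x\|$ of $Tx$ which is fixed by all $P_i$, $i\in J$. By gallery connectivity and $P_JT=P_J$, this vector is $P_Jx$.
\end{proof}

Let $Q^D=Q_D\prod_{i\notin D}(1-Q_i)$. The projections $Q_J$ and $P_J$ have the same rank, so $Q^S=0$, and $Q^D$ has rank $h_D(X)$ for $D\neq S$. Put
\[
U=\sum_DP_DQ^D=1+O_d(\eps).
\]
Then $U$ maps $Q_JV=\bigoplus_{D\supseteq J}Q^DV$ into $P_JV$, and onto it by a dimension count. So $U\otimes1$ is an isomorphism from the complex
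\[
\mathcal M=\bigoplus_JQ_JV\otimes e_J=\bigoplus_{D\subsetneq S}Q^DV\otimes\Lambda_D,\qquad\delta_0=1\otimes\iota,
\]
onto the complex of nontrivial forms.

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
The unweighted norm is obtained by taking $\|e_J\|^2=1/W_J(q)$. As $U\otimes1$ preserves each cotype, it still distorts norms by a factor $1+O_d(\eps)$. By the min-max principle, the ordered eigenvalues of the upper Laplacians of the two complexes agree up to such a factor. With this norm, $(\Lambda_D,\iota)$ is, up to one overall scalar, the augmented complex of trivial forms on the link of a cell of cotype $D$. Exterior degree $d-k$ corresponds there to forms of degree $|D|+k-d-1$.
\end{proof}

\subsection{Widths}
\begin{proof}[Proof of Theorem~\ref{thm:any}]
Return to $\|e_J\|=1$. In exterior degree $r=d-k$, the only nonzero eigenvalue of $\iota^*\iota$ on $\Lambda_D$ is $|D|$, and its multiplicity is $\binom{|D|-1}{r-1}$. The argument just given yields the stated number of eigenvalues within $O_d(\eps)$ of $m$, and no other nonzero ones. It remains to find the constant in front of $\eps$.

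Pull the inner product back to $\mathcal M$, and write it as $\langle(1+g)\,\cdot,\cdot\rangle$ with $g=O_d(\eps)$. For $D\ne D'$, the block of $g$ from $D$ to $D'$ is $g_{D'D}\otimes\pi$. Here $g_{D'D}=Q^{D'}P_{D'}P_DQ^D$, and $\pi:\Lambda_D\to\Lambda_{D'}$ is the orthogonal projection. The adjoint of $\delta_0$ becomes $\delta_0^*+[\delta_0^*,g]+O_d(\eps^2)$. Let $N$ act by $|D|$ on the summand of $D$. After conjugation by $(1+g)^{1/2}$, the Laplacian is a self-adjoint operator $N+B$, with
\[
B=\{\delta_0,[\delta_0^*,g]\}+\tfrac12[g,N]+O_d(\eps^2).
\]
By Lemma~\ref{lem:pert}, it suffices to prove that $\|B_m\|\le\rho(m,n-m)\eps+O_d(\eps^2)$.

We have $\theta_{D'}\wedge\pi-\pi\circ(\theta_D\wedge)=\theta_{D'\setminus D}\wedge\pi$. Taking the anticommutator with $\iota$, we find that up to $O_d(\eps^2)$ the diagonal blocks of $B_m$ vanish, and the others are $g_{D'D}\otimes\kappa_{D'D}$, where
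\[
\kappa_{D'D}=|D'\setminus D|\,\pi+\theta_{D'\setminus D}\wedge\pi\sum_{i\in D\setminus D'}\iota_i .
\]
Let $D,D'$ be any two sets, and let $i\in D\setminus D'$ and $j\in D'\setminus D$. Then $P_{D'}P_D=P_{D'}(Y_{ji}+P_{\{i,j\}})P_D$. Both $P_{\{i,j\}}P_DQ^D$ and $Q^{D'}P_{D'}P_{\{i,j\}}$ are $O_d(\eps)$, so
\begin{equation}\label{eq:g}
g_{D'D}=Q^{D'}Y_{ji}Q^D+O_d(\eps^2).
\end{equation}
By \eqref{eq:rank2}, this has norm at most $\eps+O_d(\eps^2)$. It is $O_d(\eps^2)$ unless every element of $D\setminus D'$ is adjacent in the cycle $S$ to every element of $D'\setminus D$.

For $|D|=|D'|$, there are two ways in which this can happen. In the first, $D'$ is obtained by moving one element of $D$ to an adjacent vacant site, and then $\kappa_{D'D}$ is unitary. By the Schur test with the function $\psi_0$ on $\mathcal X_{m,n-m}$, these blocks form an operator $B'$ of norm at most $\rho(m,n-m)\eps+O_d(\eps^2)$. In the second, $n=4$ and $\{D,D'\}=\{02,13\}$, where we write sets as strings. This finishes the proof unless $d=3$ and $m=2$.

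In that case $\|\kappa_{13,02}\|\le2$, so the two remaining blocks form an operator $B''$ of norm at most $2\eps+O(\eps^2)$. We claim that $B'B''=O(\eps^3)$. By symmetry it is enough to treat $g_{03,13}\,g_{13,02}$.

For this, we check that $Q^{03}Y_{01}Q^E=O(\eps^2)$ whenever $E\ne13$. If $0\in E$ or $1\notin E$, this follows from $Y_{01}=Y_{01}(P_1-P_{\{0,1\}})$. Otherwise $E$ is $1$, $12$ or $123$. By \eqref{eq:g} the operator is then $g_{03,E}+O(\eps^2)$, and one of the nonadjacent pairs $(3,1)$, $(0,2)$ shows that $g_{03,E}=O(\eps^2)$. Therefore, by \eqref{eq:g} and \eqref{eq:rank2},
\[
g_{03,13}\,g_{13,02}=Q^{03}Y_{01}Y_{01}^*Q^{02}+O(\eps^3)
=\frac q{(q+1)^2}\,Q^{03}\bigl(P_0-P_{\{0,1\}}\bigr)Q^{02}+O(\eps^3)=O(\eps^3).
\]
This proves the claim. As $B'$ and $B''$ are self-adjoint, it follows that
\[
\|B'+B''\|^2\le\max(\|B'\|,\|B''\|)^2+O(\eps^3)\le8\eps^2+O(\eps^3).
\]
Since $\rho(2,2)=\sqrt8$, the required bound holds in this case as well.
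\end{proof}

\end{document}
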